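# Global Existence and Scattering for the Green–Naghdi Equations in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Green–Naghdi equations over a flat bottom in two horizontal dimensions. Their solutions were known to exist on times of order $1/\varepsilon$, where $\varepsilon$ is the amplitude parameter. We prove that irrotational data which are small in $H^N\cap\dot H^{-1/2}$ generate global solutions, and that these solutions scatter. No spatial weight or symmetry is required. In the long-wave regime, the result applies to data of any size once $\varepsilon$ is small. The proof applies to each dyadic block the symmetrizing change of variables of Bona, Colin and Lannes and of Chazel, and combines it with a normal form and bilinear dispersive estimates.

**Résumé.** Nous étudions les équations de Green–Naghdi sur fond plat en dimension horizontale deux. Nous montrons que les données irrotationnelles petites dans $H^N\cap\dot H^{-1/2}$ engendrent des solutions globales, asymptotiquement linéaires. La preuve associe un changement de variables symétrisant, une forme normale et des estimations bilinéaires.

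## Introduction

### Generalities

The Green–Naghdi equations, due to Serre ([19], 1953) and to Green and Naghdi ([8], 1976), are the standard fully nonlinear, weakly dispersive model of shallow water waves. They involve an amplitude parameter $\varepsilon$ and a shallowness parameter $\mu$. Their Cauchy problem was solved by Li ([14], 2006) in one dimension, and by Alvarez-Samaniego and Lannes ([2], 2008) and Duchêne and Israwi ([5], 2018) in two dimensions. Over a flat bottom, these works give a lifespan of order $1/\varepsilon$.

The same time scale was reached for Boussinesq systems by Bona, Colin and Lannes ([3], 2005), Chazel ([4], 2007) and Saut, Wang and Xu ([17], 2017). Fradin and Melinand ([6], 2026) reached it for water waves over large bathymetry. Dispersion can do more. Melinand ([15], 2023) used it in the rigid lid limit of the Green–Naghdi equations, and Tesfahun and Selberg ([21], 2026) obtained times of order $\varepsilon^{-3/2+}$ for a two-dimensional Boussinesq system. For the full water waves problem over a flat bottom, Wang ([22], 2019) proved global existence for small, spatially localized data.

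To our knowledge, global existence for small data has remained open for the two-dimensional Green–Naghdi equations. There are three obstacles:

- The nonlinearity is quadratic and quasilinear, while linear waves decay no faster than $1/t$.
- Long waves are nearly resonant.
- The group velocity decays like $|\xi|^{-3}$, so short waves hardly disperse.

We solve this problem for irrotational data that are small in $H^N(\mathbb R^2)\cap\dot H^{-1/2}(\mathbb R^2)$, and we prove scattering (Theorem 4.1). In physical variables the smallness condition reads $\varepsilon\mu^{-3/4}\|\text{data}\|\le c$. In the long-wave regime $\varepsilon=\mu$, it therefore holds for any fixed data when $\varepsilon$ is small.

The starting point is the idea of [3, 4]. There, the change of variables $\tilde V=(1+\frac\varepsilon2(\eta-b))V$, with $b$ the bottom, symmetrizes the nonlinear terms, and the estimates are made on the symmetric system. In our problem, exactly one quadratic term at high frequency has a normal form that is too singular. A frequency-localized version of the same change of variables makes that term skew-adjoint.

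The other tools are also borrowed.

- Normal forms go back to Shatah [20]; for quasilinear equations see Hunter, Ifrim, Tataru and Wong [11].
- Our low frequency analysis follows Hadac, Herr and Koch [10] on the KP-II equation, in the spaces of Koch and Tataru [13]. Schottdorf [18] applied this method to quadratic Klein–Gordon equations.
- Replacing decay by bilinear $L^2$ bounds, obtained from an interaction Morawetz identity, is an idea of Ifrim and Tataru [12]. See also Planchon and Vega [16] and Alinhac's ghost weight [1].

### Presentation and formulation of the problem

Let $\eta(t,x)$ be the surface elevation and $u(t,x)\in\mathbb R^2$ the averaged velocity, $x\in\mathbb R^2$. Set $h=1+\varepsilon\eta$, $D_t=\partial_t+\varepsilon u\cdot\nabla$ and $w=-h\nabla\cdot u$. The equations are

$$\partial_t\eta+\nabla\cdot(hu)=0,\qquad h\,(D_tu+\nabla\eta)+\frac\mu3\nabla(h^2D_tw)=0.\tag{0.1}$$

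The flow is called *irrotational* if, for some $\psi$,

$$J:=u+\frac{\mu}{3h}\nabla(h^2w)=\nabla\psi .\tag{0.2}$$

This is the case in which (0.1) models irrotational water waves. The scaling $(\eta,u)\mapsto\varepsilon(\eta,u)(\ell t,\ell x)$ with $\ell=\sqrt{\mu/3}$ reduces the problem to $\varepsilon=1$, $\mu=3$. We keep these values until Corollary 4.2.

Then $D_th=w$ and $J=u+\nabla(hw)+w\nabla\eta$. The second equation of (0.1) is equivalent to the following one (see [7, 5]):

$$\partial_tJ+(\nabla^\perp\!\cdot J)\,u^\perp+\nabla\big(u\cdot J+\eta-\tfrac12|u|^2-\tfrac32w^2\big)=0.\tag{0.3}$$

Thus $\nabla^\perp\!\cdot J$ solves a continuity equation, and (0.2) is preserved. Our unknown is

$$z=\eta+iv,\qquad v=\omega\psi,\qquad \omega=\omega(D)=|D|\langle D\rangle^{-1}.$$

It depends on $\psi$ only through $\nabla\psi$. We fix an integer $N\ge150$ and put $\mathcal H=H^N\cap\dot H^{-1/2}$, so that

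$$\|z\|_{\mathcal H}\sim\|\eta\|_{H^N\cap\dot H^{-1/2}}+\|\nabla\psi\|_{H^{N-1}\cap\dot H^{-1/2}}.$$

We now recover $\mathbf u=(u,w)$ from $z$. Let $E_1=J-\nabla\psi$ and $E_2=w+h\nabla\cdot u$. The constraints $E_1=E_2=0$ are equivalent to

$$E_1-\nabla E_2-\nabla^\perp(\nabla^\perp\!\cdot E_1)=0,\qquad E_2-\nabla\cdot E_1=0,$$

since these two relations give $(1-\Delta)E_1=0$. Written out, they are

$$\begin{aligned}
u&=u^{(1)}+\langle D\rangle^{-2}\big[\nabla(\eta\nabla\cdot u-\eta w)-w\nabla\eta+\nabla^\perp(\nabla^\perp w\cdot\nabla\eta)\big],\\
w&=w^{(1)}+\langle D\rangle^{-2}\big[\Delta(\eta w)+\nabla\cdot(w\nabla\eta)-\eta\nabla\cdot u\big],
\end{aligned}\tag{0.4}$$

where $u^{(1)}=\langle D\rangle^{-2}\nabla\psi$ and $w^{(1)}=\omega v$. Note that $\nabla\cdot u^{(1)}=-w^{(1)}$ and $\nabla\psi=u^{(1)}+\nabla w^{(1)}$.

We abbreviate (0.4) as $\mathbf u=\mathbf u^{(1)}+\Gamma(\eta,\mathbf u)$, and set $\mathbf u^{(2)}=\Gamma(\eta,\mathbf u^{(1)})$. The bilinear map $\Gamma$ is bounded on $H^N$. Hence a small $z\in H^N$ determines $\mathbf u$, and $\|(\eta,u,\nabla\cdot u)\|_{H^N}\lesssim\|z\|_{H^N}$.

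The evolution becomes $(\partial_t+i\omega)z=\mathcal N$, where $\mathcal N$ has a conservative form and a transport form:

$$\mathcal N=-\nabla\cdot(u-u^{(1)}+\eta u)+i\omega\big(\tfrac12|u|^2+\tfrac32w^2-u\cdot\nabla\psi\big),\tag{0.5}$$

$$\mathcal N=-u\cdot\nabla\eta-i\omega(u\cdot\nabla\psi)+(w-w^{(1)})+i\omega\big(\tfrac12|u|^2+\tfrac32w^2\big).\tag{0.6}$$

We use the following local theory, due to Duchêne and Israwi [5]. *If $N\ge4$, $(\eta_0,u_0,\nabla\cdot u_0)\in H^N$ and $\inf h_0>0$, then (0.1) has a unique solution with $(\eta,u,\nabla\cdot u)\in C([0,T];H^N)$. The time $T$ is bounded below in terms of the norm of the data and of $\inf h_0$.*

### Organization of the paper

Section 1 contains the linear estimates, the functional spaces and the expansion of the nonlinear terms. Section 2 proves a dispersive estimate, which is sharp at low frequencies but loses derivatives. Section 3 recovers these derivatives by deriving a symmetric equation for each high frequency block. Section 4 combines the two estimates.

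## 1. Expansion of the nonlinear terms

Frequencies $\nu,\lambda,\rho$ range over $2^{\mathbb Z}$. We write $\lambda_+=\max(1,\lambda)$ and $\lambda_-=\min(1,\lambda)$. The Littlewood–Paley projector $P_\lambda$ has a real radial symbol supported in $\lambda/2\le|\xi|\le2\lambda$, and $f_\lambda=P_\lambda f$. A function is *at frequency $\lambda$* if its spectrum lies in $|\xi|\sim\lambda$.

We write $f^+=f$, $f^-=\bar f$, $S(t)=e^{-it\omega}$ and $L^qL^r=L^q_tL^r_x$. The symbol $(d_\lambda)$ denotes a nonnegative sequence of $\ell^2$ norm at most one, which may change from line to line. Constants never depend on the length of the time interval.

### 1.1. The free flow

As a function of $r=|\xi|$, the symbol satisfies $\omega'=\langle r\rangle^{-3}$ and $\omega''=-3r\langle r\rangle^{-5}$.

**Lemma 1.1.** *Let $\xi_1+\xi_2+\xi_3=0$ and $r_j=|\xi_j|$, with $r_1\le r_2\le r_3$. For all signs,*
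$$|\omega(r_1)\pm\omega(r_2)\pm\omega(r_3)|\gtrsim\min(1,r_1)\min(1,r_2)^2 .$$

*Proof.* Since $\omega$ increases, the left side is at least $\omega(r_1)+\omega(r_2)-\omega(r_1+r_2)$. Since $\omega(r)/r$ decreases, this is at least
$$\omega(r_1)\Big(1-\frac{\langle r_1\rangle}{\langle r_1+r_2\rangle}\Big)\ge\omega(r_1)\,\frac{r_2^2}{2(1+4r_2^2)}.\qquad∎$$

**Lemma 1.2.** *Let $f$ and $g$ be at frequencies $\nu$ and $\lambda$. If $1/q+1/r=1/2$ and $q>2$, then $\|S(t)g\|_{L^qL^r}\lesssim\lambda_+^{4/q}\|g\|_2$. If $\nu\ll\lambda_-$, then*
$$\|S(t)f\;S(t)g\|_{L^2L^2}\lesssim(\nu/\lambda_-)^{1/2}\|f\|_2\|g\|_2 .$$

*Proof.* We first bound the kernel of $S(t)P_\lambda$ by $C\lambda_+^4/|t|$, as in [9]. If $|x|\ll|t|\lambda_+^{-3}$, one integration by parts gives the bound $\lambda\lambda_+^3/|t|$. Otherwise use polar coordinates and write the Bessel function as $J_0(s)=\mathrm{Re}(e^{is}j(s))$, with $|j|+s|j'|\lesssim s^{-1/2}$. Van der Corput's lemma gives
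$$\lambda\,(\lambda|x|)^{-1/2}\big(|t|\lambda\lambda_+^{-5}\big)^{-1/2}\lesssim\lambda_+^4/|t| .$$
The $TT^*$ argument now proves the first estimate.

By Plancherel and Cauchy–Schwarz, the second estimate follows from
$$\sup_{\tau,\ |\xi|\sim\lambda}\int_{|\xi_1|\sim\nu}\delta_0\big(\tau-\omega(\xi_1)-\omega(\xi-\xi_1)\big)\,d\xi_1\lesssim\nu/\lambda_- .$$
Write $\xi_1=re$ with $|e|=1$, and $\xi_2=\xi-\xi_1$. Let $\vartheta$ and $\vartheta'$ be the angles from $e$ to $\xi$ and to $\xi_2$, so that $|\sin\vartheta|\sim|\sin\vartheta'|$. Then
$$\partial_r\big(\omega(\xi_1)+\omega(\xi_2)\big)=\omega'(r)-\omega'(|\xi_2|)\cos\vartheta'\gtrsim\lambda_-^2+\sin^2\vartheta .$$
The integral is thus bounded by $C\nu\int_0^{2\pi}(\lambda_-^2+\sin^2\vartheta)^{-1}d\vartheta\lesssim\nu/\lambda_-$. ∎

Let $U^q$ be the atomic space whose atoms are the functions $\sum_k\mathbf 1_{[t_k,t_{k+1})}S(t)f_k$ with $\sum\|f_k\|_2^q\le1$. Let $V^2$ be the space of right-continuous $f:\mathbb R\to L^2$, vanishing at $-\infty$, such that $S(-t)f(t)$ has finite 2-variation. For $m>0$ set
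$$Q_mf=S(t)\big(mk(m\,\cdot)*_tS(-\,\cdot)f\big),$$
where $\hat k\in C_c^\infty(-1,1)$ and $\hat k=1$ near $0$. We use the following facts from [10, Section 2].

- **(P1)** $U^2\subset V^2\subset U^q\subset L^\infty L^2$ for $q>2$. Bounded Fourier multipliers and multiplication by $\mathbf 1_{[0,T)}$ act boundedly on these spaces.
- **(P2)** If $F\in L^1L^2$, then $\big\|\int_{-\infty}^tS(t-s)F\,ds\big\|_{U^2}\lesssim\sup_{\|\phi\|_{V^2}\le1}\big|\int(F,\phi)\,dt\big|$.
- **(P3)** $\|Q_mf\|_{V^2}\lesssim\|f\|_{V^2}$ and $\|f-Q_mf\|_{L^2L^2}\lesssim m^{-1/2}\|f\|_{V^2}$.
- **(P4)** A linear map with values in a Banach space, of norm at most $C_1$ on $U^2$ and at most $C_2\ge C_1$ on $U^4$, has norm $\lesssim C_1(1+\log(C_2/C_1))$ on $V^2$.

**Corollary 1.3.** *Let $f,g\in V^2$ be at frequencies $\nu\lesssim\lambda$, and let $q,r$ be as in Lemma 1.2. Then*
$$\|g\|_{L^qL^r}\lesssim\lambda_+^{4/q}\|g\|_{V^2},\qquad\|fg\|_{L^2L^2}\lesssim(\nu_-/\lambda_-)^{1/4}\nu_+\lambda_+\|f\|_{V^2}\|g\|_{V^2}.\tag{1.1}$$

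*Proof.* The estimates of Lemma 1.2 pass to atoms, hence to $U^q$ and to $U^2\times U^2$ respectively. This gives the first bound. With $q=r=4$, it gives the second one when $\nu\gtrsim\lambda_-$. When $\nu\ll\lambda_-$, apply (P4) in each variable. The resulting constant is $\lesssim\sigma\log^2(2\lambda_+/\sigma)\lesssim\sigma^{1/2}\lambda_+$, where $\sigma=(\nu/\lambda_-)^{1/2}$. ∎

### 1.2. Functional spaces

The Strichartz estimate in $L^2L^\infty$ is not available, so we introduce a substitute. On a time interval $[0,T]$, define
$$\|W\|_{Y_0}=\|W\|_{L^\infty L^2}+\sup_{\|f\|_{H^{60}}\le1}\|W\,S(t)f\|_{L^2L^2},\qquad Y_1=L^2L^2,$$
$$\|F\|_{Y_2}=\sup_{\|W\|_{Y_0}\le1}\iint|FW|\,dx\,dt .$$
Define also the multiplier norms
$$\mathcal A_0=L^\infty L^\infty,\qquad\|a\|_{\mathcal A_j}=\sup_{\|W\|_{Y_0}\le1}\|aW\|_{Y_j}\quad(j=1,2).$$
One may think of $Y_2$, $\mathcal A_1$ and $\mathcal A_2$ as $L^1L^2$, $L^2L^\infty$ and $L^1L^\infty$.

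These six norms depend monotonically on the modulus of the function and are invariant under translations in $x$. In particular, convolution with an $L^1(\mathbb R^2)$ kernel is bounded on each space. By Cauchy–Schwarz, for $i+j\le2$,
$$\|aW\|_{Y_{i+j}}\le\|a\|_{\mathcal A_i}\|W\|_{Y_j},\qquad\|ab\|_{\mathcal A_{i+j}}\le\|a\|_{\mathcal A_i}\|b\|_{\mathcal A_j}.\tag{1.2}$$
For $f$ at frequency $\nu$ we have
$$\|f\|_{\mathcal A_0}+\|f\|_{Y_0}\lesssim\nu_+\|f\|_{V^2},\qquad\|f\|_{\mathcal A_1}\lesssim\nu_+^{60}\|f\|_{U^2}.\tag{1.3}$$
The first bound follows from Bernstein's inequality, from (1.1), and from $\|S(t)g\|_{L^4L^4}\lesssim\|g\|_{H^1}$. The second holds for atoms by the definition of $Y_0$.

If $Y$ is one of the six spaces, let
$$\|f\|_{Y^s}=\|f_{\le1}\|_Y+\Big(\sum_{\lambda>1}\lambda^{2s}\|f_\lambda\|_Y^2\Big)^{1/2}.$$
For $n\in\{1,2,3\}$ and $\sigma\in\{0,1,2\}$, set
$$|f|_{n,\sigma}=\sum_{j\le\min(n,2)}\|f\|_{\mathcal A_j^{10-\sigma}}+\sum_{j\le n-1}\|f\|_{Y_j^{N-\sigma}} .$$
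This norm measures a term of degree at least $n$ that has lost $\sigma$ derivatives. It increases with $n$.

**Lemma 1.4.** *If $n+n'\le3$ and $\sigma\le1$, then*
$$|fg|_{n+n',\sigma}\lesssim|f|_{n,\sigma}|g|_{n',\sigma},\qquad|\Gamma(f,\mathbf g)|_{n+n',0}\lesssim|f|_{n,0}|\mathbf g|_{n',0}.$$

*Proof.* Treat the frequencies $\le1$ as one block. Then $P_\lambda(fg)$ is the sum over $\lambda'\gtrsim\lambda$ of $P_\lambda(f_{\le\lambda'}g_{\lambda'})$ and $P_\lambda(f_{\lambda'}g_{<\lambda'})$. Consider the first type; the second is symmetric.

Any $j\le n+n'-1$ can be written as $i+i'$ with $i\le\min(n,2)$ and $i'\le n'-1$. By (1.2), the term is bounded in $Y_j$ by $C\|f\|_{\mathcal A_i}\|g_{\lambda'}\|_{Y_{i'}}$. The spaces $\mathcal A_j$ are treated in the same way. The regularity indices are positive, so Young's inequality sums the series.

A derivative raises $\sigma$ by one, and $\langle D\rangle^{-2}$ lowers it by two. In each bracket of (0.4), a factor carries at most one derivative, and a product is differentiated twice only when its factors carry none. The estimate on $\Gamma$ follows. ∎

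### 1.3. Application

Let $z\in C([0,T];\mathcal H)$ come from a solution of (0.1)–(0.2), and let $z_0=z(0)$. Extend $z$ by zero for $t<0$ and by $S(t-T)z(T)$ for $t>T$. With $M=N-50\ge100$, define
$$c_\lambda=\lambda_-^{-1/2}\lambda_+^M\|z_\lambda\|_{U^2},\qquad\mathsf X=\|(c_\lambda)\|_{\ell^2},\qquad\mathsf E=\Big(\sum_{\lambda>1}\lambda^{2N}\|z_\lambda\|_{Y_0}^2\Big)^{1/2}.$$
Until the end of Section 3 we assume that, for a sufficiently small $\delta$,
$$\mathsf X+\mathsf E\le\delta .\tag{1.4}$$

Write $\mathcal N=\mathcal N_2+\mathcal N_3$, where $\mathcal N_2$ is the quadratic part of (0.5):
$$\mathcal N_2=-\nabla\cdot(u^{(2)}+\eta u^{(1)})+i\omega\big(\tfrac12|u^{(1)}|^2+\tfrac32(w^{(1)})^2-u^{(1)}\cdot\nabla\psi\big).$$

**Proposition 1.5.** *Under (1.4),*
$$\sum_\nu\nu_+^{12}\big(\|z_\nu\|_{\mathcal A_0}+\|z_\nu\|_{\mathcal A_1}\big)+|\eta|_{1,0}+|\nabla\psi|_{1,1}+|\mathbf u^{(1)}|_{1,0}+|\mathbf u|_{1,0}\lesssim\delta,\tag{1.5}$$
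$$|\mathbf u-\mathbf u^{(1)}|_{2,0}\lesssim\delta^2,\qquad|\mathbf u-\mathbf u^{(1)}-\mathbf u^{(2)}|_{3,0}\lesssim\delta^3 .\tag{1.6}$$
*Moreover, for all $\nu$,*
$$\|P_\nu\mathcal N\|_{\mathcal A_2}\lesssim\delta^2\nu_-\nu_+^{-9},\qquad\|P_\nu\mathcal N\|_{Y_1}\lesssim\delta^2\nu_+^{1-N}d_\nu,\qquad\|P_\nu\mathcal N_3\|_{Y_2}\lesssim\delta^3\nu_-\nu_+^{1-N}.\tag{1.7}$$

*Proof.* By (1.3), the sum in (1.5) is at most $C\sum\nu_-^{1/2}\nu_+^{72-M}c_\nu\lesssim\delta$. Likewise $\sum_{\nu\le1}\|z_\nu\|_{Y_0}\lesssim\delta$. The quantities $\eta$, $\mathbf u^{(1)}$ and $\langle D\rangle^{-1}\nabla\psi$ are obtained from $z^\pm$ by multipliers whose dyadic pieces have uniformly bounded $L^1$ kernels. Together with $\mathsf E\le\delta$, this bounds them.

The Neumann series for (0.4) and Lemma 1.4 then give $|\mathbf u|_{1,0}\lesssim\delta$. Next, (1.6) follows from
$$\mathbf u-\mathbf u^{(1)}=\Gamma(\eta,\mathbf u),\qquad\mathbf u-\mathbf u^{(1)}-\mathbf u^{(2)}=\Gamma(\eta,\mathbf u-\mathbf u^{(1)}).$$

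Finally, (0.5) reads $\mathcal N=\nabla\cdot F+i\omega G$ with $|F|_{2,0}+|G|_{2,1}\lesssim\delta^2$. Similarly $\mathcal N_3=\nabla\cdot F_3+i\omega G_3$ with $|F_3|_{3,0}+|G_3|_{3,1}\lesssim\delta^3$. The kernels of $P_\nu\nabla$ and $P_\nu\omega$ have $L^1$ norms $O(\nu)$ and $O(\nu_-)$. This proves (1.7). ∎

## 2. The dispersive estimate

### 2.1. A trilinear estimate

The next lemma adapts the trilinear estimate of [10]. The new factor $\theta^{1/8}$ will compensate for the loss of derivatives.

**Lemma 2.1.** *Let $g,g'\in V^2$ be at frequency $\lambda$. For each $\nu\lesssim\lambda$, let $f^\nu\in V^2$ be at frequency $\nu$. Assume that these functions vanish outside $[0,T)$ and that $\|g\|_{V^2}\le\alpha$. Assume that either $\theta=1$, or $\lambda\gtrsim1$, $0<\theta\le1$ and*
$$\|g\|_{L^\infty L^2}+\|(\partial_t+i\omega)g\|_{L^2(0,T;L^2)}\le\theta\alpha .$$
*Then, whichever factors are conjugated,*
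$$\sum_\nu\Big|\iint f^\nu g\,g'\Big|\lesssim\lambda_-^{-1}\lambda_+^2\,\theta^{1/8}\alpha\,\|g'\|_{V^2}\Big(\sum_\nu\nu_-^{-1}\nu_+^4\|f^\nu\|_{V^2}^2\Big)^{1/2}.$$

*Proof.* Interpolating between $L^3L^6$ and $L^\infty L^2$ gives
$$\|g\|_{L^4L^4}\lesssim\lambda_+\theta^{1/4}\alpha .\tag{2.1}$$
For each $\nu$, let $m=c\,\nu_-\lambda_-^2$ with $c$ small. Split each function as $f=f^{lo}+f^{hi}$, where $f^{lo}=Q_mf$; this is done before any conjugation. By Lemma 1.1, the product of the three low parts has integral zero. What remains is
$$f^{\nu,hi}\,g\,g'+f^{\nu,lo}\,g\,g'^{\,hi}+f^{\nu,lo}\,g^{hi}\,g'^{\,lo}.$$

*First term.* Only the frequencies $\sim\nu$ of $gg'$ contribute. By orthogonality and (P3), the sum over $\nu$ is at most
$$C\Big(\sum_\nu\nu_-^{-1}\lambda_-^{-2}\|f^\nu\|^2_{V^2}\Big)^{1/2}\|g\|_{L^4L^4}\|g'\|_{L^4L^4}.$$
We conclude by (1.1) and (2.1).

*Second term.* We have $\|g'^{\,hi}\|_{L^2L^2}\lesssim m^{-1/2}\|g'\|_{V^2}$. The geometric mean of the bilinear bound (1.1) and of the $L^4\times L^4$ bound from (2.1) gives
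$$\|f^{\nu,lo}g\|_{L^2L^2}\lesssim(\nu_-/\lambda_-)^{1/8}\nu_+\lambda_+\theta^{1/8}\alpha\|f^\nu\|_{V^2}.$$

*Third term.* We bound $\|f^{\nu,lo}g'^{\,lo}\|_{L^2L^2}$ by (1.1), and we have $\|g^{hi}\|_{L^2L^2}\lesssim m^{-1/2}\alpha$. If $\theta<1$, the function $\tilde g=S(-t)g$ satisfies
$$\|\tilde g-\tilde g(\cdot-s)\|_{L^2L^2}\lesssim(|s|+|s|^{1/2})\,\theta\alpha,$$
where the square root accounts for the jumps at $0$ and $T$. Hence $\|g^{hi}\|_{L^2L^2}\lesssim m^{-1}\theta\alpha$. In this case $m\sim\nu_-$, and combining the two bounds gives
$$\|g^{hi}\|_{L^2L^2}\lesssim m^{-1/2}\nu_-^{-1/8}\theta^{1/4}\alpha .$$

In all cases, the second and third terms are bounded by
$$C\,(\nu_-/\lambda_-)^{1/8}\,\nu_-^{-1/2}\nu_+\|f^\nu\|_{V^2}\;\lambda_-^{-1}\lambda_+\theta^{1/8}\alpha\|g'\|_{V^2}.$$
Cauchy–Schwarz in $\nu$ ends the proof. ∎

### 2.2. Application

**Proposition 2.2.** *Under (1.4), $\mathsf X\lesssim\|z_0\|_{\mathcal H}+\delta^2$.*

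*Proof.* By Duhamel's formula and (P2), it suffices to prove that
$$\sum_\rho b_\rho\,\rho_-^{-1/2}\rho_+^M\Big|\int_0^T(P_\rho\mathcal N,\phi^\rho)\,dt\Big|\lesssim\delta^2\tag{2.2}$$
whenever $b_\rho\ge0$, $\|(b_\rho)\|_{\ell^2}\le1$ and $\|\phi^\rho\|_{V^2}\le1$. We may take $\phi^\rho$ at frequency $\rho$, and we multiply all functions by $\mathbf 1_{[0,T)}$.

By (1.3) and (1.7), the contribution of $\mathcal N_3$ to the integral is at most
$$\|P_\rho\mathcal N_3\|_{Y_2}\|\phi^\rho\|_{Y_0}\lesssim\delta^3\rho_-\rho_+^{2-N},$$
which is summable in (2.2).

The term $\mathcal N_2$ is a finite sum of expressions
$$m_0(D)\big[(m_1(D)z)^\pm(m_2(D)z)^\pm\big],\qquad|m_0|\lesssim|\xi|,\quad|m_1|+|m_2|\lesssim\langle\xi\rangle .$$
By symmetry we may assume that the two inputs are at frequencies $\nu\le\lambda$.

*The case $\lambda\le16\rho$.* Then $\lambda\sim\rho$. Apply Lemma 2.1 with $f^\nu=m_1z_\nu$, $g=m_2z_\lambda$ and $g'=\bar m_0P_\rho\phi^\rho$. The last factor in the lemma is $O(\delta)$, and $\|g'\|_{V^2}\lesssim\lambda$.

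If $\lambda\le1$, take $\theta=1$ and $\alpha=C\lambda^{1/2}c_\lambda$. The integral is $O(\delta\lambda^{1/2}c_\lambda)$.

If $\lambda>1$, then (1.4) and (1.7) allow $\alpha=C\delta\lambda^{1-M}$ and $\theta=\lambda^{M+1-N}=\lambda^{-49}$. The integral is $O(\delta^2\lambda^{-M-2})$. Both contributions satisfy (2.2).

*The case $\lambda>16\rho$.* Then $\nu\sim\lambda$. For fixed inputs, apply Lemma 2.1 with $\theta=1$ to the family
$$f^\rho=b_\rho\,\rho_-^{-1/2}\rho_+^M\,\bar m_0P_\rho\phi^\rho .$$
Since $\|f^\rho\|_{V^2}\lesssim b_\rho\rho_-^{1/2}\rho_+^{M+1}$, the last factor in the lemma is $O(\lambda_+^{M+3})$. Each input has $V^2$ norm $O(\lambda_-^{1/2}\lambda_+^{1-M})$ times $c_\nu$ or $c_\lambda$. The total is at most
$$C\sum_{\nu\sim\lambda}\lambda_+^{7-M}c_\nu c_\lambda\lesssim\delta^2.\qquad∎$$

## 3. The regime of high frequencies

Throughout this section $\lambda\ge\Lambda$, where the dyadic constant $\Lambda\ge2^{12}$ will be fixed in Proposition 3.6. We set
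$$u_<=u_{\le\lambda/64},\qquad u_>=u-u_<,\qquad\mathcal D=\partial_t+i\omega+u_<\cdot\nabla+\tfrac12\nabla\cdot u_< .$$
The last term is the multiplication by $\frac12\nabla\cdot u_<$, so that $\mathcal D-\partial_t$ is skew-adjoint.

### 3.1. A first equivalent equation

For $\lambda/4\le\lambda'\le4\lambda$, the transport form (0.6) gives
$$\mathcal Dz_{\lambda'}=\mathcal C_{\lambda'}(u)+P_{\lambda'}(w-w^{(1)})+i\omega P_{\lambda'}\big(\tfrac12|u|^2+\tfrac32w^2\big),\tag{3.1}$$
where
$$\begin{aligned}\mathcal C_{\lambda'}(u)={}&[u_<,P_{\lambda'}]\cdot\nabla\eta+i[u_<,\omega P_{\lambda'}]\cdot\nabla\psi+\tfrac12(\nabla\cdot u_<)z_{\lambda'}\\&-P_{\lambda'}(u_>\cdot\nabla\eta)-i\omega P_{\lambda'}(u_>\cdot\nabla\psi).\end{aligned}$$
For $\lambda'=\lambda$, the quadratic part of (3.1) is
$$\Sigma=\mathcal C_\lambda(u^{(1)})+P_\lambda w^{(2)}+i\omega P_\lambda\big(\tfrac12|u^{(1)}|^2+\tfrac32(w^{(1)})^2\big).$$

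**Lemma 3.1.** *Under (1.4),*
$$\|\mathcal Dz_{\lambda'}\|_{Y_1}\lesssim\delta^2\lambda^{-N}d_\lambda,\qquad\|\mathcal Dz_\lambda-\Sigma\|_{Y_2}\lesssim\delta^3\lambda^{-N}d_\lambda .$$

*Proof.* We claim that for $n=1,2$ and any vector field $U$,
$$\|\mathcal C_{\lambda'}(U)\|_{Y_n}\lesssim\delta\,|U|_{n,0}\,\lambda^{-N}d_\lambda .$$
The commutators involve only the frequencies $\sim\lambda$ of $\eta$ and $\psi$. Write them with their kernels, and use
$$\|U_<-U_<(\cdot-y)\|_{\mathcal A_n}\le|y|\,\|\nabla U_<\|_{\mathcal A_n}.$$
The first three terms of $\mathcal C_{\lambda'}(U)$ are then bounded by $C\|\nabla U_<\|_{\mathcal A_n}\sum_{\rho\sim\lambda}\|z_\rho\|_{Y_0}$. The last two are bounded by
$$C\|U_>\|_{Y_{n-1}}\big(\|\nabla\eta\|_{\mathcal A_1}+\|\nabla\psi\|_{\mathcal A_1}\big).$$
This proves the claim.

We apply it to $U=u$ with $n=1$, and to $U=u-u^{(1)}$ with $n=2$. The other terms of (3.1) are covered by Lemma 1.4, (1.5) and (1.6). ∎

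### 3.2. Derivation of a symmetric equation

**Definition 3.2.** For $j\in\{0,1\}$, the class $\mathfrak B_j$ consists of the sums
$$B=\sum_{\iota_1,\iota_2=\pm}\ \sum_{\nu\le\lambda'}B_{\nu\lambda'}\big(z_\nu^{\iota_1},z_{\lambda'}^{\iota_2}\big)$$
of bilinear Fourier multipliers. Their symbols $b(\xi_1,\xi_2)$, which may depend on the signs, are supported in
$$\nu/4\le|\xi_1|\le4\nu,\qquad\lambda'/4\le|\xi_2|\le4\lambda',\qquad\lambda/4\le|\xi_1+\xi_2|\le4\lambda .$$
Each term is of one of the following two types, with bounds that are uniform and hold for $|\alpha|+|\beta|\le6$.

- **Low–high:** $\nu<2^{-10}\lambda$, $\ \lambda/4\le\lambda'\le4\lambda$, and $|\partial_{\xi_1}^\alpha\partial_{\xi_2}^\beta b|\lesssim\nu_-^j\,\nu^{-|\alpha|}\lambda^{-|\beta|}$.
- **High–high:** $\nu\ge2^{-10}\lambda$, so that $\lambda\lesssim\nu\sim\lambda'$, and $|\partial_{\xi_1}^\alpha\partial_{\xi_2}^\beta b|\lesssim\nu$.

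We denote by $B^\sharp$ the sum obtained by replacing each $b$ by $i\Phi b$, where
$$\Phi=\omega(\xi_1+\xi_2)-\iota_1\omega(\xi_1)-\iota_2\omega(\xi_2).$$
Thus $B^\sharp$ is the value that $(\partial_t+i\omega)B$ would take if $z$ solved the linear equation.

**Lemma 3.3.** *(i) Every element of $\mathfrak B_1$ equals $B^\sharp$ for some $B\in\mathfrak B_0$.*

*(ii) If $B\in\mathfrak B_0$ and (1.4) holds, then*
$$\|B\|_{Y_0}+\|B\|_{Y_1}\lesssim\delta^2\lambda^{-N}d_\lambda,\qquad\|\mathcal DB-B^\sharp\|_{Y_2}\lesssim\delta^3\lambda^{-N}d_\lambda .$$

*Proof.* (i) We divide each symbol by $i\Phi$. In a high–high term, all three frequencies are at least $1$. So $|\Phi|\gtrsim1$ by Lemma 1.1, and the derivatives of $\Phi$ are bounded.

In a low–high term, we claim that
$$|\Phi|\gtrsim\nu_-,\qquad|\partial_{\xi_1}^\alpha\partial_{\xi_2}^\beta\Phi|\lesssim|\Phi|\,\nu^{-|\alpha|}\lambda^{-|\beta|}.$$
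The first bound is Lemma 1.1. If $\iota_2=-$, the second holds because $\Phi\ge\omega(\xi_2)\gtrsim1$. If $\iota_2=+$, it holds because the derivatives of $\omega(\xi_1)$ and of $\omega(\xi_1+\xi_2)-\omega(\xi_2)$ are $O(\nu_-\nu^{-|\alpha|}\lambda^{-|\beta|})$. This proves (i).

(ii) Write
$$B_{\nu\lambda'}(f,g)(x)=\iint k(y_1,y_2)\,f(x-y_1)\,g(x-y_2)\,dy_1dy_2 .$$
The symbol bounds give $\iint|k|\langle\lambda y_2\rangle\lesssim1$ for low–high terms, and $\iint|k|\lesssim\nu^5$ for high–high terms. By (1.2),
$$\|B_{\nu\lambda'}(f,g)\|_{Y_{i+j}}\lesssim\nu_+^5\|f\|_{\mathcal A_i}\|g\|_{Y_j}.\tag{3.2}$$
We sum over $\nu$ by (1.5), and over $\lambda'\gtrsim\lambda$ by (1.4). This gives the first estimate.

We now omit the signs, which is harmless since $u$ is real. We have
$$\mathcal DB-B^\sharp=\tfrac12(\nabla\cdot u_<)B+\sum B_{\nu\lambda'}(P_\nu\mathcal N,z_{\lambda'})+\sum\big[B_{\nu\lambda'}(z_\nu,P_{\lambda'}\mathcal N)+u_<\cdot\nabla B_{\nu\lambda'}(z_\nu,z_{\lambda'})\big].$$
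The first term is bounded in $Y_2$ by $\|\nabla u_<\|_{\mathcal A_1}\|B\|_{Y_1}$. The first sum is bounded by (3.2), since $\sum_\nu\nu_+^5\|P_\nu\mathcal N\|_{\mathcal A_2}\lesssim\delta^2$ by (1.7).

For a high–high term, each part of the bracket is bounded in $Y_2$ by
$$C\delta^2\,\nu^6\|z_\nu\|_{\mathcal A_1}\,\lambda'^{-N}d_{\lambda'},$$
because $\lambda,\lambda'\lesssim\nu$. This is summable.

For a low–high term, Lemma 3.1 shows that $P_{\lambda'}\mathcal N+u_<\cdot\nabla z_{\lambda'}$ is $O(\delta^2\lambda^{-N}d_\lambda)$ in $Y_1$. This part is handled by (3.2). With $f=z_\nu$ and $g=z_{\lambda'}$, we are left with
$$\begin{aligned}u_<\cdot\nabla B_{\nu\lambda'}(f,g)-B_{\nu\lambda'}(f,u_<\cdot\nabla g)={}&u_<\cdot B_{\nu\lambda'}(\nabla f,g)\\&+\iint k\,f(x-y_1)\,\big(u_<(x)-u_<(x-y_2)\big)\cdot\nabla g(x-y_2)\,dy_1dy_2 .\end{aligned}$$
Its $Y_2$ norm is at most
$$C\|u_<\|_{\mathcal A_1}\|\nabla f\|_{\mathcal A_1}\|g\|_{Y_0}+C\lambda^{-1}\|f\|_{\mathcal A_1}\|\nabla u_<\|_{\mathcal A_1}\|\nabla g\|_{Y_0}.$$
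Summing with (1.5) ends the proof. ∎

If $\Sigma$ belonged to $\mathfrak B_1$, Lemma 3.3 would remove it. One of its terms does not, and we treat that term by symmetrization. Let
$$\gamma=\gamma(D)=(1+\Delta)(1-\Delta)^{-1}.$$
Let $\beta$ be $\gamma\omega$ times a smooth real cutoff at frequency $\lambda$, equal to one on $\lambda/4\le|\xi|\le4\lambda$. Define the self-adjoint operator
$$\mathcal L=\tfrac14\big(\eta_{\le1}\,\beta+\beta\,\eta_{\le1}\big).$$

**Proposition 3.4.** *Under (1.4), there is a function $\tilde z$ with spectrum in $\lambda/4\le|\xi|\le4\lambda$ such that*
$$(\mathcal D+i\mathcal L)\tilde z=R,\qquad\|\tilde z-z_\lambda\|_{Y_0}\lesssim\delta^2\lambda^{-N}d_\lambda,\qquad\|R\|_{Y_2}\lesssim\delta^3\lambda^{-N}d_\lambda .$$

*Proof.* We write $\equiv$ for equality modulo $\mathfrak B_1$.

**1.** We first show that
$$\Sigma\equiv\eta_{\le1}\,\gamma\omega v_\lambda .\tag{3.3}$$
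The high–high terms of $\Sigma$ contain at most one derivative, and their symbols are smooth, so they belong to $\mathfrak B_1$. The low–high terms are the following.

- The commutators and the divergence term in $\mathcal C_\lambda(u^{(1)})$. They have order zero in the high factor and contain one derivative of $u^{(1)}_\nu$.
- The terms in which $u^{(1)}$ is the high factor. Together with $\frac12|u^{(1)}|^2$, they give
$$-P_\lambda\big(u^{(1)}_{\lambda'}\cdot\nabla\eta_\nu\big)+i\omega P_\lambda\big(u^{(1)}_{\lambda'}\cdot(u^{(1)}_\nu-\nabla\psi_\nu)\big),$$
where $u^{(1)}_\nu-\nabla\psi_\nu=-\nabla w^{(1)}_\nu$ and $u^{(1)}$ has order $-1$ in $z$.
- The term $3i\omega P_\lambda(w^{(1)}_\nu w^{(1)}_{\lambda'})$, where $w_\nu^{(1)}=\omega v_\nu$.
- The terms coming from $w^{(2)}=\gamma(\eta w^{(1)})+\langle D\rangle^{-2}\nabla\cdot(w^{(1)}\nabla\eta)$.

All of them have symbols of size $O(\nu_-)$, with the required derivative bounds, except $\gamma P_\lambda(\eta_\nu\,\omega v_{\lambda'})$ for $\nu\le1$. Commuting $\gamma P_\lambda$ with $\eta_\nu$ produces a factor $\nu/\lambda$. This proves (3.3).

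**2.** We now symmetrize. We replace $v_\lambda$ by
$$\big(1+\tfrac12\eta_{\le1}\gamma\big)v_\lambda ,$$
which is the change of variables of [3, 4] with the multiplier $\gamma$ inserted. This adds to $z_\lambda$ the term $B_0=\frac i2\eta_{\le1}\gamma v_\lambda\in\mathfrak B_0$. The linear equations are $\partial_t\eta=\omega v$ and $\partial_tv=-\omega\eta$. Therefore
$$B_0^\sharp=\tfrac i2(\omega v)_{\le1}\gamma v_\lambda-\tfrac i2\eta_{\le1}\gamma\omega\eta_\lambda-\tfrac12\omega(\eta_{\le1}\gamma v_\lambda)\equiv-\tfrac i2\eta_{\le1}\gamma\omega\eta_\lambda-\tfrac12\eta_{\le1}\gamma\omega v_\lambda .$$
Adding (3.3), we obtain
$$\Sigma+B_0^\sharp\equiv-\tfrac i2\eta_{\le1}\gamma\omega(\eta_\lambda+iv_\lambda)\equiv-i\mathcal Lz_\lambda .$$

**3.** By Lemma 3.3(i), there is $B_1\in\mathfrak B_0$ with $\Sigma+B_0^\sharp+B_1^\sharp=-i\mathcal Lz_\lambda$. Set $\tilde z=z_\lambda+B_0+B_1$. Then
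$$R=(\mathcal Dz_\lambda-\Sigma)+\sum_{l=0,1}\big(\mathcal DB_l-B_l^\sharp+i\mathcal LB_l\big).$$
The estimates follow from Lemma 3.1, Lemma 3.3(ii), and $\|\mathcal LB_l\|_{Y_2}\lesssim\|\eta_{\le1}\|_{\mathcal A_1}\|B_l\|_{Y_1}$. ∎

### 3.3. Estimates on the symmetric equation

To bound $\tilde z$ in $Y_0$, we use that a free wave of frequency $\nu\ll\lambda$ travels faster than $\tilde z$. The next lemma builds a weight from such a wave.

**Lemma 3.5.** *Let $e$ be a unit vector. Let $\|f\|_2\le1$, with spectrum in $\{\nu/2\le|\xi|\le2\nu,\ e\cdot\xi\ge|\xi|/2\}$, and let $F=S(t)f$. There are real functions $a(t,x)$ and $G(t,x)$ such that*
$$|a|\le2,\qquad|\nabla a|\le G\le\nu,\qquad\partial_ta\gtrsim\nu_+^{-3}G,\qquad|F|^2\lesssim\nu G,$$
*and $G(t,x+y)\le2\langle\nu y\rangle^2G(t,x)$.*

*Proof.* Let $\varphi(s)=\arctan(\kappa\nu s)$, where $\kappa\in(0,1]$ is a small absolute constant. Then
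$$|\varphi''|\le\kappa\nu\varphi',\qquad\varphi'(s+s')\le2\langle\nu s'\rangle^2\varphi'(s).\tag{3.4}$$
Define
$$a=\int\varphi\big(e\cdot(y-x)\big)|F(t,y)|^2dy,\qquad G=\int\varphi'\big(e\cdot(y-x)\big)|F(t,y)|^2dy .$$
The bounds on $a$, $\nabla a$ and $G$ are immediate. Since $F$ is reproduced by a Schwartz kernel at scale $1/\nu$,
$$|F(x)|^2\lesssim\nu^2\int\langle\nu(y-x)\rangle^{-2}|F(y)|^2dy\lesssim\kappa^{-1}\nu G .$$

It remains to bound $\partial_ta$ from below. Fix $x$, regard $\varphi$ as the function $y\mapsto\varphi(e\cdot(y-x))$, and let $\|\cdot\|_*$ be the norm of $L^2(\varphi'dy)$. Thus $G=\|F\|_*^2$.

Let $p$ range over a bounded subset of $C_c^\infty$. By (3.4), $p(D/\nu)$ is bounded for $\|\cdot\|_*$, uniformly in $\kappa$ and $\nu$. Taylor's formula in its kernel gives, for real $p$,
$$\big(i[p(D/\nu),\varphi]F,F\big)=\nu^{-1}\,\mathrm{Re}\big(\varphi'\,(e\cdot\nabla p)(D/\nu)F,F\big)+O(\kappa\nu^{-1}G),$$
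$$\big|\big([p(D/\nu),\varphi']F_1,F_2\big)\big|\lesssim\kappa\|F_1\|_*\|F_2\|_* .$$

Near the spectrum of $f$ we can write
$$\omega(\xi)=\omega(\nu)+\nu\nu_+^{-3}p(\xi/\nu),\qquad e\cdot\nabla p=q^2,\qquad q\gtrsim1,$$
with $p$ and $q$ real and in a bounded subset of $C_c^\infty$. Consequently
$$\partial_ta=\big(i[\omega,\varphi]F,F\big)=\nu_+^{-3}\big(\|q(D/\nu)F\|_*^2+O(\kappa G)\big).$$
On the rescaled spectrum, $1/q$ agrees with a symbol of the same kind. Hence $G\lesssim\|q(D/\nu)F\|_*^2$, and it suffices to take $\kappa$ small. ∎

**Proposition 3.6.** *Under (1.4), $\mathsf E\lesssim\|z_0\|_{\mathcal H}+\mathsf X+\delta^2$.*

*Proof.* For $1<\lambda<\Lambda$, (1.3) gives $\|z_\lambda\|_{Y_0}\lesssim\mathsf X$. Let now $\lambda\ge\Lambda$, and set
$$e_\lambda=\|P_\lambda z_0\|_2+\delta^2\lambda^{-N}d_\lambda .$$
By (1.4) and Proposition 3.4,
$$\delta\|\tilde z\|_{Y_0}\lesssim e_\lambda,\qquad\|R\|_{Y_2}\|\tilde z\|_{Y_0}\lesssim e_\lambda^2 .$$
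For a real weight $a(t,x)$, the symmetric equation gives
$$\frac d{dt}\int a|\tilde z|^2=\int(\partial_ta+u_<\cdot\nabla a)|\tilde z|^2+\big(i[\omega+\mathcal L,a]\tilde z,\tilde z\big)+2\,\mathrm{Re}(aR,\tilde z).\tag{3.5}$$
With $a=1$ we obtain
$$\|\tilde z\|_{L^\infty L^2}\lesssim e_\lambda .\tag{3.6}$$

Next let $\nu\le\lambda/\Lambda$. Take $F,a,G$ from Lemma 3.5, and set $I=\|G^{1/2}\tilde z\|_{Y_1}$. The properties of $G$ give
$$|a(x)-a(x-y)|\lesssim|y|\langle\nu y\rangle^2\,G(x)^{1/2}G(x-y)^{1/2}.$$
Hence, for $p$ in a bounded subset of $C_c^\infty$,
$$\big|\big([p(D/\lambda),a]W_1,W_2\big)\big|\lesssim\lambda^{-1}\|G^{1/2}W_1\|_2\|G^{1/2}W_2\|_2 .$$
On the spectrum of $\tilde z$, the symbol $\omega-1$ has the form $\lambda^{-2}p(\xi/\lambda)$. The commutator with $\omega$ therefore contributes $O(\lambda^{-3}I^2)$ to the time integral of (3.5).

The multiplier $\beta$ has the form $p(\xi/\lambda)$, and $4[\mathcal L,a]=\eta_{\le1}[\beta,a]+[\beta,a]\eta_{\le1}$. Since $G\le\nu$, the terms containing $\mathcal L$ and $u_<$ contribute at most
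$$C\nu^{1/2}\big(\|\eta_{\le1}\|_{\mathcal A_1}+\|u_<\|_{\mathcal A_1}\big)\|\tilde z\|_{Y_0}\,I\lesssim\nu^{1/2}e_\lambda I .$$
Integrating (3.5) and using (3.6), we arrive at
$$\nu_+^{-3}I^2\le C\big(e_\lambda^2+\lambda^{-3}I^2+\nu^{1/2}e_\lambda I\big),$$
where $C$ does not depend on $\Lambda$.

We have $\lambda\ge\Lambda\nu_+$, and we fix $\Lambda$ large enough to absorb the middle term. Then $I\lesssim\nu_+^{7/2}e_\lambda$, and
$$\|F\tilde z\|_{Y_1}\lesssim\nu^{1/2}I\lesssim\nu_-^{1/2}\nu_+^4\,e_\lambda .\tag{3.7}$$

Finally let $\|f\|_{H^{60}}\le1$. Split each $f_\nu$ with $\nu\le\lambda/\Lambda$ into four angular sectors, and sum (3.7). Since $\|\tilde z-z_\lambda\|_{Y_0}\lesssim e_\lambda$, this gives
$$\|z_\lambda\,S(t)f_{\le\lambda/\Lambda}\|_{Y_1}\lesssim e_\lambda .$$
For the remaining frequencies, the $L^4L^4$ estimates give
$$\sum_{\nu>\lambda/\Lambda}\|z_\lambda\,S(t)f_\nu\|_{Y_1}\lesssim\lambda^{1-M}\mathsf X\sum_{\nu>\lambda/\Lambda}\nu^{-59}\lesssim\lambda^{-N-8}\mathsf X .$$
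With (3.6), we obtain $\|z_\lambda\|_{Y_0}\lesssim e_\lambda+\lambda^{-N-8}\mathsf X$. Multiply by $\lambda^N$ and take the $\ell^2$ norm. ∎

## 4. Global existence and scattering

We can now prove the main result.

**Theorem 4.1.** *Let $N\ge150$ be an integer and $\mathcal H=H^N(\mathbb R^2)\cap\dot H^{-1/2}(\mathbb R^2)$. There are $\delta_*>0$ and $C>0$ with the following property. Let $z_0=\eta_0+i\omega\psi_0$ satisfy $\|z_0\|_{\mathcal H}\le\delta_*$, and let $u_0$ be given by (0.4). Then the Green–Naghdi equations (0.1), with $\varepsilon=1$ and $\mu=3$, have a unique global solution with data $(\eta_0,u_0)$ such that*
$$(\eta,u,\nabla\cdot u)\in C(\mathbb R;H^N).$$
*This solution is irrotational. It satisfies $h\ge1/2$ and*
$$\sup_{t\in\mathbb R}\big(\|z(t)\|_{\mathcal H}+\|(u,\nabla\cdot u)(t)\|_{H^N}\big)\le C\|z_0\|_{\mathcal H}.$$
*Moreover, there are $z_\pm\in\mathcal H$ such that*
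$$\lim_{t\to\pm\infty}\|z(t)-e^{-it\omega}z_\pm\|_{\mathcal H}=0 .$$

*Proof.* The map $(\eta,u)(t)\mapsto(\eta,-u)(-t)$ preserves (0.1), so we consider $t\ge0$. Let $[0,T^*)$ be the maximal interval given by the local theory. The solution is irrotational by (0.3). By (0.5), $\mathcal N$ is locally bounded in time with values in $\dot H^{-1/2}\cap H^{N-1}$. Hence $z\in C([0,T^*);\mathcal H)$.

*Continuity of the norms.* We claim that $\mathsf F(T)=\mathsf X(T)+\mathsf E(T)$ is finite and continuous on $(0,T^*)$, and that $\limsup_{T\to0}\mathsf F(T)\lesssim\|z_0\|_{\mathcal H}$.

The extensions of $z_\lambda$ attached to two times $T<T'$ differ in $U^2$ by at most $\int_T^{T'}\|P_\lambda\mathcal N\|_2\,dt$. This settles the claim for $\mathsf X$.

For $\mathsf E$, estimate (3.1) at a fixed time as in Lemma 3.1, with the norms of $L^2$ and $L^\infty$. This shows that $\sum_{\lambda\ge\Lambda}\lambda^{2N}\|\mathcal Dz_\lambda(t)\|_2^2$ is locally bounded in time. Since $\frac d{dt}\|z_\lambda\|_2\le\|\mathcal Dz_\lambda\|_2$, Minkowski's inequality gives
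$$\sum_{\lambda>1}\lambda^{2N}\sup_{[0,T]}\|z_\lambda\|_2^2<\infty .$$
On any time interval $I$ and for $\|f\|_{H^{60}}\le1$, we also have $\|W\,S(t)f\|_{L^2(I;L^2)}\lesssim|I|^{1/2}\|W\|_{L^\infty(I;L^2)}$. The claim for $\mathsf E$ follows by dominated convergence.

*Global existence.* By Propositions 2.2 and 3.6, whenever $\mathsf F(T)$ is below a fixed constant,
$$\mathsf F(T)\le C\big(\|z_0\|_{\mathcal H}+\mathsf F(T)^2\big).$$
If $\delta_*$ is small, continuity gives $\mathsf F(T)\lesssim\|z_0\|_{\mathcal H}$ for all $T<T^*$. This bounds $z$ in $\mathcal H$. By (0.4), it bounds $(\eta,u,\nabla\cdot u)$ in $H^N$, and it keeps $h\ge1/2$. The local theory then shows that $T^*=\infty$.

*Scattering.* For each $\lambda$, the function $S(-t)z_\lambda(t)$ has finite 2-variation on $[0,\infty)$. It therefore converges in $L^2$ as $t\to\infty$. The bound on $\mathsf F$ also gives
$$\sum_\lambda\lambda_-^{-1}\lambda_+^{2N}\sup_{t\ge0}\|z_\lambda(t)\|_2^2<\infty .$$
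By dominated convergence, $S(-t)z(t)$ converges in $\mathcal H$. ∎

**Corollary 4.2.** *Let $N\ge150$ be an integer. There is $c>0$ such that, if $\varepsilon>0$, $0<\mu\le1$ and*
$$\varepsilon\mu^{-3/4}\big(\|\eta_0\|_{H^N\cap\dot H^{-1/2}}+\|\nabla\psi_0\|_{H^{N-1}\cap\dot H^{-1/2}}\big)\le c,$$
*then the solution of (0.1)–(0.2) with data $(\eta_0,\psi_0)$ is global. As $t\to\pm\infty$, $(\eta,\nabla\psi)$ approaches a solution of the linearized equations in the above norm. In particular, in the long-wave regime $\varepsilon=\mu$, all data of norm at most $c\,\varepsilon^{-1/4}$ give global solutions.*

*Proof.* The scaling of the introduction multiplies the $\dot H^s$ norms of $\eta_0$ and $\nabla\psi_0$ by $\varepsilon\ell^{s-1}$. For $s\ge-1/2$, this is at most $\varepsilon\ell^{-3/2}=3^{3/4}\varepsilon\mu^{-3/4}$. Theorem 4.1 applies. ∎

**Remarks 4.3.**

- The space $\dot H^{-1/2}(\mathbb R^2)$ contains $L^1\cap L^2$, so no zero-mass condition is imposed. It is the analogue of the scaling-critical space for KP-II in [10]. When $\varepsilon=\mu$, Corollary 4.2 also covers weakly transverse data $(\eta_0,\psi_0)(x_1,\sqrt\mu\,x_2)$ whose profiles are small in the corresponding norm with weight $|\xi_1|^{-1/2}$.
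- The symmetrization is what allows the argument to close in this space. A normal form applied directly to (3.3) would contain the factor $|D|^{-1}\eta$, which (1.4) does not control in $\mathcal A_1$.
- The value of $N$ has not been optimized. The flat bottom, the irrotationality and the smallness condition are all used in the proof, and we make no claim without them. Nor do we claim that (0.1) approximates the Euler equations for all times.
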